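\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\vol}{\operatorname{vol}}
\title{From Exact to Robust Impossibility; A Coupling Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that dictatorship theorems in social choice are automatically robust. Fix finite sets of ballots and outcomes, and an axiom that uses preorders to compare the outcomes before and after one voter changes ballot. Examples are strategy-proofness on any preference domain, independence on any agenda, and Maskin monotonicity. Suppose the axiom forces dictatorship on all rules that attain a given set of outcomes. We prove that a rule on $n$ independent voters which attains each of these outcomes with probability at least $\eps$, and violates the axiom with probability at most $\eps^C/\sqrt n$, is $\eps$-close to a dictatorship. The exact theorem is used as a black box. In particular, a quantitative Gibbard--Satterthwaite theorem holds on every dictatorial domain, with the optimal dependence on $n$.

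We also show that the principle does not extend to all domains on which the axiom can be met non-trivially. With two ballots and six outcomes, a rule can be manipulable with probability only $\exp(-n^c)$ and yet lie at constant distance from every strategy-proof rule. We determine the two-ballot domains on which this happens, and prove that it never happens for anonymous rules and strict preferences.
\end{abstract}

\section{Introduction}

A voting rule is a function $f:D^n\to A$ that turns the ballots of $n$ voters, each taken from a set $D$, into an outcome in a set $A$. The classical impossibility theorems say that a mild axiom and a large enough range force $f$ to ignore all voters but one. Let $L_m$ be the set of linear orders of $m\ge3$ alternatives. The first of these theorems is Arrow's \cite{Arr}, which we quote in the form that does not assume unanimity \cite{Wil,Mos}.

\begin{theorem}[Arrow, Wilson]\label{thm:arrow}
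Suppose $f:L_m^n\to L_m$ is onto, and the social order of each pair of alternatives is determined by the voters' orders of that pair. Then $f$ depends on a single voter.
\end{theorem}

The second concerns incentives. A profile is \emph{manipulable} if some voter can obtain an outcome she strictly prefers by changing her ballot. A rule with no such profile is \emph{strategy-proof}.

\begin{theorem}[Gibbard, Satterthwaite \cite{Gib,Sat}]\label{thm:gs}
A strategy-proof rule $f:L_m^n\to[m]$ that takes at least three values depends on a single voter.
\end{theorem}

Many theorems of this shape are known. For instance, strategy-proofness forces dictatorship on preference domains far smaller than $L_m$ \cite{ACS,Sato,Pra}.

Such a theorem would lose much of its force if it could be evaded by violating the axiom on a negligible set of profiles. \emph{Robust} versions exclude this. For Arrow's theorem they were proved by Kalai \cite{Kal}, Mossel \cite{Mos} and Keller \cite{Kel}. For manipulation, Friedgut, Kalai, Keller and Nisan \cite{FKKN} treated three alternatives and obtained a bound on the total manipulation power that does not depend on $n$. Isaksson, Kindler and Mossel \cite{IKM} treated neutral rules. Mossel and R\'acz \cite{MR} showed that any rule $\eps$-far from strategy-proof is manipulable with probability $\Omega(\eps^{15}n^{-67}m^{-166})$. All of these papers concern the unrestricted domain.

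In judgment aggregation, a line of work that includes \cite{Neh,FLMM} keeps independence exact and relaxes the consistency of the outcome. Alekseev and Filmus \cite{AF} proved robustness in that sense for all Boolean agendas, and for larger alphabets under a flexibility assumption; see \cite{Fil} for an application.

Our starting point is the paper of Falik and Friedgut \cite{FF}. They keep the outcome consistent, regard the axiom as a system of constraints on pairs of profiles that differ in one ballot, and count the violated constraints. Using representations of the symmetric group, they prove a robust theorem for the axiom of Independence of Rankings. They look for a scheme common to independence and strategy-proofness. As further targets they name Arrow's theorem with relaxed independence, the Gibbard--Satterthwaite theorem, general judgment aggregation, and other groups.

We give such a scheme. In each of these settings, whenever a condition on the range yields an exact dictatorship theorem, the robust version follows with polynomial bounds (Theorem \ref{thm:main}). The idea is to extract from an almost valid rule on many voters an exactly valid rule on a bounded number of voters, each of whom stands for a coalition.

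One may then hope that an almost valid rule is always close to a valid one, whether or not an impossibility theorem holds. This is true for monotone Boolean functions \cite{GGLRS} and for strategy-proofness on $L_m$ \cite{MR}. We show that it is false for strategy-proofness in general (Theorem \ref{thm:two}), and true for anonymous rules (Theorem \ref{thm:anon}).

Several ingredients come from earlier work. The exact theorem is applied to small restrictions of $f$ in \cite{IKM,MR}, and a directed isoperimetric inequality appears in \cite{FKKN}. We use the inequality of Khot, Minzer and Safra \cite{KMS,PRW}. Our coupling is Marton's sequential coupling \cite{Mar} (see also \cite{EMM}), applied to several sets at once. What we add is that every \emph{recombination} of the coupled profiles is again typical. The splitting of coalitions in Section \ref{sec:active} is in the spirit of classical proofs of Arrow's theorem and of junta testing \cite{FKRSS}. The counterexample uses tribes \cite{BL}, selection by a unique term as in \cite{CWX}, and an alternation of two steps as in Dinur's gap amplification \cite{Din}.

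\section{Structure of the Paper}
\begin{itemize}
\item Section \ref{sec:results} defines the setting and states the results.
\item Section \ref{sec:structure} outlines the proof of the main theorem, and Section \ref{sec:tools} lists the tools it needs.
\item Section \ref{sec:proof} derives the main theorem from a sequence of lemmas, which are proved in Section \ref{sec:lemmas}.
\item Section \ref{sec:two} treats two ballots and contains the counterexample.
\item Section \ref{sec:anon} treats anonymous rules, and Section \ref{sec:further} lists open problems.
\end{itemize}

\section{Results}\label{sec:results}

The sets $D$ and $A$ are finite, and $|D|\ge2$. Profiles are drawn from a product measure $\mu=\mu_1\times\dots\times\mu_n$ with $\mu_i(p)\ge\alpha>0$ for all $i$ and all $p\in D$. Two functions are \emph{$\eps$-close} if they differ with probability less than $\eps$, and \emph{$\eps$-far} otherwise. We write $(x^{-i},q)$ for the profile $x$ with its $i$th ballot replaced by $q$.

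\subsection{Main Theorem}

\begin{definition}
An \emph{axiom} assigns to each ordered pair $p\ne q$ of ballots a reflexive and transitive relation $\preceq_{pq}$ on $A$. For a rule $f$ and a profile $x$, let $v_f(x)$ be the number of voters $i$ such that
\[
f(x)\not\preceq_{x_iq}f(x^{-i},q)\qquad\text{for some }q\ne x_i .
\]
The rule is \emph{exact} if $v_f\equiv0$. Its \emph{violation} is $T(f)=\E\sqrt{v_f(x)}$.
\end{definition}

A lower bound on $T(f)$ controls both of the usual ways to count violations, because
\begin{equation}\label{eq:T}
T(f)\le\E\,v_f\qquad\text{and}\qquad T(f)\le\sqrt n\,\Pr[v_f>0].
\end{equation}

\begin{example}
The following are axioms, and so is any conjunction of axioms.
\begin{itemize}
\item \emph{Strategy-proofness.} Here $D$ is any set of preferences over $A$, and $a\preceq_{pq}b$ means that $p$ weakly prefers $a$ to $b$. Then $v_f(x)$ counts the voters who can manipulate at $x$.
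\item \emph{Independence.} Here $D$ and $A$ are sets of evaluations of $m$ issues, and $a\preceq_{pq}b$ means that $a$ and $b$ agree on every issue on which $p$ and $q$ agree. This includes Arrow's axiom, Independence of Rankings over any permutation group, and the non-binary judgment aggregation of \cite{DH}.
\item \emph{Maskin monotonicity.} Here $a\preceq_{pq}b$ means that $a=b$, or that some outcome is below $a$ in $p$ and above $a$ in $q$.
\end{itemize}
\end{example}

\begin{theorem}\label{thm:main}
Fix an axiom, a set $S\subseteq A$ and an integer $k\ge0$. Suppose that every exact rule whose range contains $S$, on any number of voters, depends on at most $k$ voters. Then there is $C=C(|D|,|A|,k,\alpha)$ such that the following holds for all $n$ and all $0<\eps\le1/2$. If $f:D^n\to A$ satisfies
\[
\Pr[f=a]\ge\eps\ \text{ for every }a\in S\qquad\text{and}\qquad T(f)\le\eps^C,
\]
then $f$ is $\eps$-close to an exact rule that depends on at most $k$ voters and whose range contains $S$.
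\end{theorem}

The hypothesis is also necessary: apply the conclusion to an exact rule and let $\eps\to0$. The exact and the robust statements are therefore equivalent.

\subsection{Robust Impossibility Theorems}

Call a set $D$ of linear orders of $A$ a \emph{dictatorial domain} if every outcome is the top of some order in $D$, and every unanimous strategy-proof rule is a dictatorship, that is, elects the top choice of a fixed voter. For $|A|\ge3$, examples are the linked domains of Aswal, Chatterji and Sen \cite{ACS} and Sato's circular domains \cite{Sato}. Let $M_i(f)$ be the probability that voter $i$ gains by reporting a uniformly random ballot.

\begin{corollary}\label{cor:domain}
For every dictatorial domain $D$ there is $C=C(D,\alpha)$ with the following property. Let $0<\eps\le1/2$. If $f$ elects each outcome with probability at least $\eps$ and is $\eps$-far from every dictatorship, then
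\[
\Pr[x\text{ is manipulable}]\ge\frac{\eps^C}{\sqrt n}\qquad\text{and}\qquad\sum_iM_i(f)\ge\frac{\eps^C}{|D|}.
\]
\end{corollary}

\begin{proof}
If a strategy-proof rule elects $a$, it still elects $a$ after a voter switches to a ballot with top $a$. So strategy-proof rules that are onto are unanimous. Apply Theorem \ref{thm:main} with $S=A$ and $k=1$, and then \eqref{eq:T}.
\end{proof}

The order $n^{-1/2}$ is optimal on each of these domains. For identically distributed voters, elect an outcome whose number of first places exceeds its expectation by the most. By the central limit theorem, this rule meets the hypotheses for a fixed $\eps$ and all large $n$. It is manipulable only when two scores are within $2$ of each other, which has probability $O(n^{-1/2})$.

On the unrestricted domain, Theorem \ref{thm:gs} lets us take for $S$ any three outcomes. A rule that is $\eps$-far from all rules with at most two values has three outcomes of probability at least $\eps/m$. If it is also $\eps$-far from all functions of one voter, both bounds of the corollary follow, with $C=C(m,\alpha)$. For fixed $m$ and $\eps$ this gives $n^{-1/2}$ where \cite{MR} has $n^{-67}$. Our dependence on $m$ is much worse than theirs.

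Taking $A=S=D$ and the independence axiom gives the following.

\begin{corollary}
Let $D$ be an agenda, over any finite alphabet, on which every independent aggregator $D^n\to D$ that is onto depends on a single voter. Let $0<\eps\le1/2$. An aggregator that returns each evaluation with probability at least $\eps$ and has $T(f)\le\eps^C$ is $\eps$-close to an independent aggregator that depends on a single voter.
\end{corollary}

By Theorem \ref{thm:arrow}, this contains Arrow's theorem with relaxed independence. It also applies to Independence of Rankings, now for non-uniform and non-identical voters, although we do not recover the linear dependence on $\eps$ proved in \cite{FF}.

\subsection{Beyond Impossibility}

We next ask whether small violation implies closeness to an exact rule when there is no impossibility theorem. For two ballots we have a complete answer.

Let $D=\{p,q\}$, identified with $\{0,1\}$. Write $a\le b$ if $a\preceq_{pq}b$ and $b\preceq_{qp}a$. Assume that $\le$ is antisymmetric, as it is for strategy-proofness with linear orders. The exact rules are then the monotone maps from $\{0,1\}^n$ to the poset $(A,\le)$.

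\begin{theorem}\label{thm:two}
\begin{enumerate}
\item[(i)] If every interval of $(A,\le)$ is a lattice, there is $C=C(|A|,\alpha)$ such that for $0<\eps\le1/2$, every rule with $T(f)\le\eps^C$ is $\eps$-close to an exact rule.
\item[(ii)] Otherwise, under the uniform measure and for all large $n$, there is a rule with $\Pr[v_f>0]\le\exp(-n^c)$ that is $\frac1{480}$-far from every exact rule. Here $c>0$ is an absolute constant.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:six}
Consider strategy-proofness for two opposed camps, with two extreme and four moderate candidates:
\[
p:\ \bot\succ a_1\succ a_2\succ b_1\succ b_2\succ\top,\qquad
q:\ \top\succ b_1\succ b_2\succ a_1\succ a_2\succ\bot .
\]
The poset is $\bot<a_1,a_2<b_1,b_2<\top$, in which $a_1,a_2$ have no least upper bound. So there are rules that almost never give any voter a reason to lie, and that cannot be made strategy-proof without changing a constant fraction of their outcomes.
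\end{example}

Anonymity excludes this behaviour on every domain of linear orders.

\begin{theorem}\label{thm:anon}
Let $D$ be any set of linear orders of $A$, and let all voters have the same fixed distribution of full support. For every $\eps>0$ there is $\delta>0$ such that every anonymous rule that is manipulable with probability at most $\delta/\sqrt n$ is $\eps$-close to an anonymous strategy-proof rule.
\end{theorem}

The rule described after Corollary \ref{cor:domain} shows that $n^{-1/2}$ is again the right order.

\section{Structure of the Proof}\label{sec:structure}

Suppose $f$ has small violation, attains the outcomes in $S$, and is far from depending on $k$ voters. We build an exact rule that contradicts the hypothesis of Theorem \ref{thm:main}.
\begin{itemize}
\item We find a small set $E$ of profiles outside of which the axiom holds even when a whole coalition switches from one ballot to another. This is the only step that uses transitivity.
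\item We take boundedly many random profiles that exhibit the outcomes in $S$ and the influence of $k+1$ disjoint coalitions, and write them as the rows of a table.
\item Voters whose column is constant keep their ballot. The others are grouped by their column and their coalition, and each group acts as a single voter. This defines a rule $g$ on a bounded electorate.
\item If the rows were independent, the groups would have linear size, and the profiles seen by $g$ could lie in $E$. We therefore couple the rows so that they agree as often as possible. Each profile seen by $g$ then has relative entropy $O(\ln(1/\eps))$ with respect to $\mu$. With positive probability all of them avoid $E$, and then $g$ is exact.
\end{itemize}

\section{Isoperimetry and Entropy}\label{sec:tools}

For $h:\{0,1\}^n\to\{0,1\}$, let $s_h(x)$ be the number of $i$ with $x_i=0$, $h(x)=1$ and $h(x^{-i},1)=0$. The following is due to Khot, Minzer and Safra \cite{KMS} up to a logarithmic factor, which Pallavoor, Raskhodnikova and Waingarten \cite{PRW} removed.

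\begin{theorem}\label{thm:kms}
There is an absolute constant $C_0$ such that every $h:\{0,1\}^n\to\{0,1\}$ differs from some monotone Boolean function with probability at most $C_0\E\sqrt{s_h}$, under the uniform measure.
\end{theorem}

We also need a consequence of Harris's inequality \cite{Har}. If $\beta$ is a non-constant monotone Boolean function, the uniform measure on $\beta^{-1}(1)$ stochastically dominates the uniform measure on $\beta^{-1}(0)$. By Strassen's theorem \cite{Str}, there are then random points $u^0\le u^1$ with $u^b$ uniform on $\beta^{-1}(b)$.

We write $\|\cdot\|$ for the $\ell_1$ norm and $\KL(\nu\|\rho)=\sum_z\nu(z)\ln(\nu(z)/\rho(z))$. We use the chain rule for $\KL$ and the standard inequalities
\begin{equation}\label{eq:pinsker}
\tfrac12\|\nu-\rho\|^2\le\KL(\nu\|\rho)\le\sum_z\frac{(\nu(z)-\rho(z))^2}{\rho(z)},
\end{equation}
\begin{equation}\label{eq:event}
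\nu(E)\ln\frac1{\rho(E)}\le\KL(\nu\|\rho)+\ln2 .
\end{equation}

\section{The Proof}\label{sec:proof}

Fix an axiom and a rule $f:D^n\to A$. The lemmas stated here are proved in Section \ref{sec:lemmas}.

\subsection{From Voters to Coalitions}

We first extend Theorem \ref{thm:kms} to biased measures.

\begin{lemma}\label{lem:biased}
Give $\{0,1\}^n$ a product measure with $\alpha\le\Pr[x_i=0]<1$ for all $i$. Every Boolean $h$ differs from some monotone Boolean function with probability at most $C_0\alpha^{-1/2}\E\sqrt{s_h}$.
\end{lemma}

Write $x\to_{pq}y$ if $y$ is obtained from $x$ by changing any number of ballots from $p$ to $q$.

\begin{lemma}\label{lem:E}
There is a set $E\subseteq D^n$ with $\mu(E)\le C_0\alpha^{-1/2}|D|^2|A|\cdot T(f)$ such that $f(x)\preceq_{pq}f(y)$ whenever $x,y\notin E$ and $x\to_{pq}y$.
\end{lemma}

From now on $E$ denotes this set.

\subsection{Tables}

\begin{definition}
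A \emph{table} with $r$ rows is a random $r$-tuple $X=(X^1,\dots,X^r)$ of profiles. Its $i$th \emph{column} is $X_i=(X^1_i,\dots,X^r_i)\in D^r$. Write $\bar p=(p,\dots,p)$, and let $\bar\mu_i$ be the distribution that gives mass $\mu_i(p)$ to $\bar p$. Let $\nu_i$ be the conditional distribution of $X_i$ given $X_1,\dots,X_{i-1}$. The \emph{cost} of the table is
\[
\cost(X)=\sum_{i=1}^n\E\|\nu_i-\bar\mu_i\|^2 .
\]
\end{definition}

A single row drawn from $\mu$ has cost zero. Because of the square, a table of bounded cost may still have about $\sqrt n$ non-constant columns. Three operations keep the cost under control.

\begin{lemma}\label{lem:ops}
\begin{enumerate}
\item[(a)] \emph{Recoding.} Let $\psi_1,\dots,\psi_n:D^r\to D^s$ satisfy $\psi_i(\bar p)=\bar p$ for all $p$. The table with columns $\psi_i(X_i)$ has cost at most $\cost(X)$.
\item[(b)] \emph{Conditioning.} If $X$ is conditioned to lie in a set of probability $\pi>0$, the resulting table has cost at most $2\cost(X)/\pi+4\ln(1/\pi)$.
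\item[(c)] \emph{Stacking.} Any $t$ tables $X^{(1)},\dots,X^{(t)}$ can be coupled so that the table formed by all their rows has cost at most $t\sum_j\cost(X^{(j)})$.
\end{enumerate}
\end{lemma}

Let $I_1,\dots,I_t$ be a partition of $[n]$. The \emph{reduced electorate} is
\[
V=\{(j,c):j\in[t],\ c\in D^r\text{ is not constant}\}.
\]
For $x\in(D^n)^r$ and $y\in D^V$, define a profile $x[y]\in D^n$ by
\[
x[y]_i=\begin{cases}p&\text{if the column $x_i$ is $\bar p$},\\ y_{(j,x_i)}&\text{if $x_i$ is not constant and $i\in I_j$.}\end{cases}
\]
The \emph{reduced rule} is $g_x(y)=f(x[y])$. The next lemma is the central step.

\begin{lemma}\label{lem:extract}
Let $X$ be a table with $r$ rows, and suppose that
\begin{equation}\label{eq:small}
\ln\frac1{\mu(E)}>|D|^{t|D|^r}\left(\frac{\cost(X)}\alpha+1\right).
\end{equation}
Then $g_x$ is exact for some $x$ in the support of $X$. Its range contains $f(x^1),\dots,f(x^r)$. If two rows of $x$ agree outside $I_j$ and have different outcomes under $f$, then $g_x$ depends on a voter of the form $(j,c)$.
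\end{lemma}

\subsection{Active Coalitions}\label{sec:active}

\begin{definition}
A \emph{witness} for $I\subseteq[n]$ is a two-row table whose rows always agree outside $I$ and always have different outcomes under $f$. The set $I$ is \emph{$B$-active} if it has a witness of cost at most $B$.
\end{definition}

The empty set is not active, and a superset of a $B$-active set is $B$-active.

\begin{lemma}\label{lem:far}
If $|J|\le k$ and $f$ is $\eta$-far from every function of the ballots in $J$, then $[n]\setminus J$ is $B$-active for $B=16\ln\big(|A|/(\alpha^k\eta)\big)$.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $B'=2(2k+1)B+4\ln(2k+1)$. If there are no $k+1$ disjoint $B'$-active sets, then every $B$-active set contains a voter $i$ such that $\{i\}$ is $B'$-active.
\end{lemma}

\subsection{Robustness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Implicit constants depend only on $|D|,|A|,k,\alpha$. Let $K=\ln(1/\eps)\ge\ln2$. Take $B$ from Lemma \ref{lem:far} with $\eta=\eps/3$, and $B'$ from Lemma \ref{lem:split}. Both are $O(K)$. By Lemma \ref{lem:E},
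\begin{equation}\label{eq:Esmall}
\ln(1/\mu(E))\ge CK-O(1).
\end{equation}

\emph{Step 1: there are no $k+1$ disjoint $B'$-active sets.} Suppose there are, and enlarge them to a partition $I_1,\dots,I_{k+1}$ of $[n]$. Take a witness of cost at most $B'$ for each part. For each $a\in S$, take also a row drawn from $\mu$ conditioned on $f=a$. By Lemma \ref{lem:ops}(b) it has cost at most $4K$. Stacking all of these gives a table with $r=2k+2+|S|$ rows and cost $O(K)$.

By \eqref{eq:Esmall}, condition \eqref{eq:small} holds when $C$ is large enough. Lemma \ref{lem:extract} then gives an exact rule whose range contains $S$, and which depends on a voter $(j,c)$ for each $j\in[k+1]$. This contradicts the hypothesis.

\emph{Step 2: $f$ is close to a function of $k$ voters.} Let $J$ be the set of voters $i$ for which $\{i\}$ is $B'$-active. By Step 1, $|J|\le k$. By Lemma \ref{lem:split}, the set $[n]\setminus J$ is not $B$-active. So by Lemma \ref{lem:far}, $f$ is $\eps/3$-close to a function $\phi$ of the ballots in $J$.

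\emph{Step 3: that function can be made exact.} Fix the ballots outside $J$ to a random value $z$, and let $f_z(x)=f(x_J,z)$. By Markov's inequality, $f_z$ is $2\eps/3$-close to $\phi$ with probability at least $1/2$. The probability that some completion of $z$ lies in $E$ is at most $\alpha^{-k}\mu(E)$, which is less than $1/2$ for large $C$.

Choose $z$ for which the first event holds and the second fails. Then $f_z$ is exact by Lemma \ref{lem:E}, and it is $\eps$-close to $f$. Since $f$ takes each value in $S$ with probability at least $\eps$, the range of $f_z$ contains $S$.
\end{proof}

\begin{remark}
The hypothesis was used only for rules on at most $(k+1)|D|^{2k+2+|S|}$ voters. It can therefore be verified by a finite computation.
\end{remark}

\section{Proofs for Section \ref{sec:proof}}\label{sec:lemmas}

\subsection{Proofs of the Lemmas on Coalitions}

\begin{proof}[Proof of Lemma \ref{lem:biased}]
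The distance to monotonicity and $\E\sqrt{s_h}$ are continuous in the measure. So we may assume that $\Pr[x_i=0]=t_i2^{-\ell}$ for integers $\alpha2^\ell\le t_i<2^\ell$. Read $u_i\in\{0,1\}^\ell$ as an integer in binary, and let $\beta_i(u_i)=1$ if and only if $u_i\ge t_i$. Each $\beta_i$ is monotone. For uniform $u$, the point $\beta(u)=(\beta_i(u_i))_i$ has the given distribution. Put $H=h\circ\beta$.

A bit counted by $s_H(u)$ belongs to a block $u_i$ such that $i$ is counted by $s_h(\beta(u))$, and raising that bit changes $\beta_i$. The bit of weight $2^j$ can do this only if $t_i-2^j\le u_i<t_i$. Given $\beta_i=0$, the expected number of such bits is thus at most $2^\ell/t_i\le1/\alpha$. Jensen's inequality, applied conditionally on $\beta(u)$, gives $\E\sqrt{s_H}\le\alpha^{-1/2}\E\sqrt{s_h}$.

Let $H'$ be the monotone function that Theorem \ref{thm:kms} provides for $H$. Independently for each $i$, choose $u_i^0\le u_i^1$ with $u_i^b$ uniform on $\beta_i^{-1}(b)$. The function $x\mapsto H'(u_1^{x_1},\dots,u_n^{x_n})$ is monotone, and its expected distance from $h$ equals $\Pr[H\ne H']$. Some choice attains at most this distance.
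\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Fix $p\ne q$ and $a\in A$, and let $h(x)=1$ if and only if $a\preceq_{pq}f(x)$. Partition $D^n$ into Boolean cubes by fixing the set of voters whose ballot is in $\{p,q\}$ and the ballots of all other voters. Read $p$ as $0$ and $q$ as $1$.

On each cube the conditional measure satisfies the hypothesis of Lemma \ref{lem:biased}. Moreover $s_h\le v_f$. Indeed, if $h(x)=1$ and $h(x^{-i},q)=0$, then transitivity gives $f(x)\not\preceq_{pq}f(x^{-i},q)$. Apply Lemma \ref{lem:biased} to every cube and average. We obtain a set $E_{pqa}$ of measure at most $C_0\alpha^{-1/2}T(f)$, outside of which $h$ agrees with a function that is monotone on each cube.

Let $E$ be the union of the sets $E_{pqa}$. If $x,y\notin E$ and $x\to_{pq}y$, then $x\le y$ in a common cube. For $a=f(x)$ we have $h(x)=1$, and hence $h(y)=1$. This says that $f(x)\preceq_{pq}f(y)$.
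\end{proof}

\subsection{Proofs of the Lemmas on Tables}

\begin{proof}[Proof of Lemma \ref{lem:ops}]
(a) Let $Y_i=\psi_i(X_i)$. Given $X_1,\dots,X_{i-1}$, the distribution of $Y_i$ is the image of $\nu_i$ under $\psi_i$. Taking images does not increase $\ell_1$ distances, and it sends $\bar\mu_i$ to $\bar\mu_i$. The distribution of $Y_i$ given only $Y_1,\dots,Y_{i-1}$ is a conditional average of these images. The claim follows from the convexity of $\|\cdot\|^2$.

(b) Let $\nu_i'$ and $\E'$ refer to the conditioned table. Then
\[
\sum_i\E'\|\nu_i'-\bar\mu_i\|^2\le2\sum_i\E'\|\nu_i-\bar\mu_i\|^2+2\sum_i\E'\|\nu_i'-\nu_i\|^2 .
\]
The first sum on the right is at most $\cost(X)/\pi$. By \eqref{eq:pinsker} the second is at most $2\sum_i\E'\KL(\nu_i'\|\nu_i)$, which equals $2\ln(1/\pi)$ by the chain rule.

(c) Generate the columns in order. At step $i$, let $\nu^{(j)}$ be the distribution of the $i$th column of $X^{(j)}$ given its own earlier columns. Define a coupling $\nu$ of $\nu^{(1)},\dots,\nu^{(t)}$ as follows. For each $p$, put mass $\min_j\nu^{(j)}(\bar p)$ on the constant column $\bar p$. What remains of the $t$ distributions has the same total mass for every $j$, and we couple these remainders in any fixed way. Draw the new column from $\nu$. Each $X^{(j)}$ then has its correct distribution.

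Since $\bar\mu_i$ is supported on constant columns,
\[
\|\nu-\bar\mu_i\|=2\sum_p\big(\mu_i(p)-\nu(\bar p)\big)_+
\le2\sum_j\sum_p\big(\mu_i(p)-\nu^{(j)}(\bar p)\big)_+
=\sum_j\|\nu^{(j)}-\bar\mu_i\| .
\]
Square, apply the Cauchy--Schwarz inequality, take expectations, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extract}]
Fix $y\in D^V$. The one-row table $X[y]$ is a recoding of $X$, so its cost is at most $\cost(X)$. By the chain rule and the upper bound in \eqref{eq:pinsker}, its distribution has relative entropy at most $\cost(X)/\alpha$ with respect to $\mu$. By \eqref{eq:event} and \eqref{eq:small},
\[
\Pr\big[X[y]\in E\big]<|D|^{-t|D|^r}\le|D|^{-|V|}.
\]
A union bound gives an $x$ in the support of $X$ with $x[y]\notin E$ for all $y\in D^V$. If $y'$ is obtained from $y$ by changing one ballot from $p$ to $q$, then $x[y]\to_{pq}x[y']$. So $g_x$ is exact by Lemma \ref{lem:E}.

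For $s\in[r]$, define $y^s\in D^V$ by $y^s_{(j,c)}=c_s$. Then $x[y^s]=x^s$, which proves the claim about the range.

Finally, suppose $x^s$ and $x^{s'}$ agree outside $I_j$. Let $y'$ agree with $y^{s'}$ on the voters $(j,c)$, and with $y^s$ on all other voters. Then $x[y']=x^{s'}$. If $f(x^s)\ne f(x^{s'})$, then $g_x(y^s)\ne g_x(y')$, so $g_x$ depends on one of the voters $(j,c)$.
\end{proof}

\subsection{Proofs of the Lemmas on Active Coalitions}

\begin{proof}[Proof of Lemma \ref{lem:far}]
There is $\sigma\in D^J$ such that, given $x_J=\sigma$, no outcome has probability more than $1-\eta$. The two most likely outcomes $a\ne b$ then have conditional probability at least $\eta/|A|$ each. So the events $\{x_J=\sigma,\ f=a\}$ and $\{x_J=\sigma,\ f=b\}$ have measure at least $\alpha^k\eta/|A|$. Conditioning $\mu$ on them gives two rows of cost at most $B/4$ each. Stacking these rows gives a witness for $[n]\setminus J$ of cost at most $B$.
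\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Let $X$ be a witness for $I$ of cost at most $B$. We first show that in any partition $P_1,\dots,P_N$ of $I$ with $N\le2k+1$, some part is $B'$-active. Let $Z^j$ agree with $X^2$ on $P_1\cup\dots\cup P_j$ and with $X^1$ elsewhere. Since always $f(Z^0)\ne f(Z^N)$, there is $j$ with
\[
\Pr[f(Z^{j-1})\ne f(Z^j)]\ge1/N .
\]
The table $(Z^{j-1},Z^j)$ is a recoding of $X$. Conditioning it on this event gives a witness for $P_j$ of cost at most $2NB+4\ln N\le B'$.

Now remove from $I$, one after another, inclusion-minimal $B'$-active subsets $R_1,\dots,R_s$, until the remainder $R_0$ is not $B'$-active. By hypothesis $s\le k$. Choose $i_j\in R_j$ for $1\le j\le s$. The sets $R_0$, $R_j\setminus\{i_j\}$ and $\{i_j\}$ partition $I$ into at most $2k+1$ parts, so one of them is $B'$-active. It is not $R_0$, and by minimality it is not any $R_j\setminus\{i_j\}$. Hence it is some $\{i_j\}$.
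\end{proof}

\section{Two Ballots}\label{sec:two}

\begin{proof}[Proof of Theorem \ref{thm:two}(i)]
Let $S$ be the set of outcomes of probability at least $\eps/(2|A|)$. For each $a\in S$ take a row conditioned on $f=a$, and stack these rows. The table has cost $O(\ln(1/\eps))$. For large $C$, Lemma \ref{lem:extract} with $t=1$ gives a monotone map $g$ whose range contains $S$. Hence $S$ lies in the interval $[g(0,\dots,0),g(1,\dots,1)]$, which is a lattice.

By Lemma \ref{lem:E}, $f$ is monotone on $G=f^{-1}(S)\setminus E$. Taking joins in that lattice, define $f'(x)=\bigvee\{f(y):y\in G,\ y\le x\}$. This map is monotone and agrees with $f$ on $G$. The complement of $G$ has measure at most $\eps/2+\mu(E)<\eps$.
\end{proof}

We turn to part (ii). Let $[\bot,\top]$ be an interval that is not a lattice. It contains elements $a_1,a_2$ that have two distinct minimal upper bounds $b_1,b_2$ in it. Then
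\begin{equation}\label{eq:gap}
\text{no }z\in A\text{ satisfies }a_1,a_2\le z\le b_1,b_2 .
\end{equation}
Fill this gap with a new element $*$, to obtain the seven-element lattice
\[
L:\qquad\bot<a_1,a_2<*<b_1,b_2<\top .
\]
We construct a monotone map into $L$ that rarely takes the value $*$, but cannot avoid it without many changes.

\begin{definition}
A \emph{cross} of a monotone map $h:\{0,1\}^n\to L$ consists of four points $x_1,x_2\le y_1,y_2$ with $h(x_s)=a_s$ and $h(y_s)=b_s$. A \emph{gadget} is such a map together with a family of pairwise disjoint crosses. Its \emph{weight} $w$ is the number of these crosses divided by $2^n$, and its \emph{defect} is $\delta=\Pr[h=*]$.
\end{definition}

\subsection{Three Constructions}

\begin{lemma}\label{lem:base}
There are gadgets of positive weight with $\delta/w$ arbitrarily small.
\end{lemma}

\begin{proof}
Take four blocks of $\ell$ bits. Let $u_1,u_2$ be the ANDs of the first two blocks, and $v_1,v_2$ the ORs of the last two. If $v_1v_2=00$, let $h=\bot,a_1,a_2,*$ according as $u_1u_2=00,10,01,11$. Otherwise let $h=b_1,b_2,\top$ according as $v_1v_2=10,01,11$.

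This map is monotone and equals $*$ at a single point $z$. Each $a_s$ is taken at $2^\ell-1$ points below $z$, and each $b_s$ at $2^\ell-1$ points above $z$. These points form $2^\ell-1$ disjoint crosses.
\end{proof}

\begin{lemma}[Squaring]\label{lem:square}
A gadget on $n$ bits with weight $w$ and defect $\delta$ yields one on $2n$ bits with weight $w^2$ and defect $\delta^2$.
\end{lemma}

\begin{proof}
For $u,v\in L$, let $u\circ v=u\wedge v$ if $u,v\le *$, and $u\circ v=u\vee v$ otherwise. The value is at most $*$ in the first case and above $*$ in the second, so the operation is monotone. It satisfies $u\circ u=u$, and it equals $*$ only when $u=v=*$. Use the map $(x,x')\mapsto h(x)\circ h(x')$. Each ordered pair of crosses gives a cross by pairing corresponding points, and these crosses are disjoint.
\end{proof}

The third construction raises the weight to a constant, and loses only a constant factor in the ratio $\delta/w$.

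\begin{lemma}[Amplification]\label{lem:amp}
A gadget on $n$ bits with weight $w>0$ and defect $\delta\le w$ yields one with weight at least $1/480$ and defect at most $\delta/w$. It has at most $\Lambda n$ bits, where $\Lambda$ depends only on a lower bound for $w$.
\end{lemma}

\begin{proof}
Let $M$ be the largest odd integer with $M-1\le1/(10w)$. Since $w\le1/4$, we have $1/(20w)\le M\le1/(2w)$. Let $t$ be the least power of two with $t\ge6M+4$.

\emph{Summing.} Define a strictly increasing rank function on $L$ by
\[
r(\bot)=-3,\quad r(a_s)=-1,\quad r(*)=0,\quad r(b_s)=1,\quad r(\top)=3 .
\]
Only $*$ has even rank. Take inputs $x^1,\dots,x^M\in\{0,1\}^n$ and $\log_2t$ further bits. These bits encode monotonically an integer $Z$ that is uniform on $\{-t/2,\dots,t/2-1\}$. Put $W=2Z+\sum_jr(h(x^j))$. Let $s=1$ if the number of $j$ with $h(x^j)\in\{a_2,b_2\}$ is even, and $s=2$ if it is odd. Define
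\[
h_1=\bot,\ a_s,\ *,\ b_s,\ \top\quad\text{according as}\quad W\le-2,\ \ W=-1,\ \ W=0,\ \ W=1,\ \ W\ge2 .
\]
Raising a bit either increases $W$, or leaves $W$ and all the values $h(x^j)$ unchanged. So $h_1$ is monotone.

Given $x^1,\dots,x^M$, the parity of $W$ is fixed and each value of $W$ has probability at most $1/t$. Since $M$ is odd, $W=0$ requires $h(x^j)=*$ for some $j$. Also, $W\ge2$ whenever $Z\ge t/4$. Therefore
\[
\delta_1:=\Pr[h_1=*]\le\frac{M\delta}t,\qquad
\theta:=\Pr[h_1\notin\{\bot,\top\}]\le\frac2t,\qquad
P:=\Pr[h_1=\top]\ge\frac14 .
\]

To find crosses of $h_1$, let $G$ be the set of points that lie in none of the given crosses and have $h\ne *$. Choose an index $j$, one of the given crosses, and points $x^l\in G$ for all $l\ne j$. The ranks of these $M-1$ points sum to an even number of absolute value at most $3M$, so there is a value of $Z$ that makes $W=r(h(x^j))$. Now let $x^j$ run over the cross. The two lower points give $W=-1$ with different values of $s$. The two upper points give $W=1$ with different values of $s$. We obtain a cross of $h_1$.

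Any point of this cross determines all the choices made, because $x^j$ is its only component outside $G$. The new crosses are therefore disjoint, and their weight is
\[
w_1=\frac{Mw(1-4w-\delta)^{M-1}}t\ge\frac{Mw\,(1-5w(M-1))}t\ge\frac1{40t}.
\]

\emph{Selecting.} It remains to gain a factor of order $t$. Define $\mathrm{And}(u_1,\dots,u_t)$ to be $u_j$ if all the other arguments equal $\top$, and $\bot$ if at least two arguments differ from $\top$. This operation is monotone on $L^t$. Define $\mathrm{Or}$ by exchanging $\top$ and $\bot$.

Let $h_2$ be the And of $t$ copies of $h_1$ on disjoint sets of bits. A cross in one copy, together with points of $h_1^{-1}(\top)$ in the other copies, is a cross of $h_2$, and these crosses are disjoint. So weight and defect are both multiplied by exactly $tP^{t-1}$. Moreover,
\[
Q:=\Pr[h_2\ne\bot]=P^t+tP^{t-1}\theta\le3P^{t-1}.
\]
Let $h_3$ be the Or of $N=\lceil1/(6P^{t-1})\rceil$ copies of $h_2$. In the same way, this multiplies weight and defect by $N(1-Q)^{N-1}$.

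We have $(N-1)Q\le1/2$ and $1/6\le NP^{t-1}\le7/6$. The product of the two factors thus lies between $t/12$ and $7t/6$. So $h_3$ has weight at least $1/480$ and defect at most $7M\delta/6\le\delta/w$. It uses $Nt(Mn+\log_2t)$ bits, and $N\le4^t$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:two}(ii)]
Let $w_0=1/480$. We claim that there are absolute constants $n_0$ and $R\ge2$ such that, for every $j\ge0$, some gadget on at most $n_0R^j$ bits has
\[
w\ge w_0\qquad\text{and}\qquad\delta\le w_0^2\exp(-2^j).
\]
For $j=0$, apply Lemma \ref{lem:amp} to a gadget from Lemma \ref{lem:base}. Given the gadget for $j$, squaring gives weight at least $w_0^2$ and defect at most $w_0^4\exp(-2^{j+1})$. Amplification then gives the gadget for $j+1$. The number of bits grows by at most an absolute factor, which proves the claim.

For large $n$, take the largest $j$ with $n_0R^j\le n$, and add dummy bits. This gives a gadget $h$ on $n$ bits with weight at least $w_0$ and $(n+1)\delta\le\exp(-n^c)$, for an absolute $c>0$.

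Let $f:\{0,1\}^n\to A$ be $h$ with the value $*$ replaced by $a_1$. If $v_f(x)>0$, then $x$ or a neighbour of $x$ lies in $h^{-1}(*)$. So $\Pr[v_f>0]\le(n+1)\delta$.

Let $g:\{0,1\}^n\to A$ be monotone. If $g$ agreed with $f$ on all four points of a cross, then $z=g(x_1\vee x_2)$ would contradict \eqref{eq:gap}. The crosses are disjoint, so $\Pr[f\ne g]\ge w_0$.
\end{proof}

\begin{remark}
In Example \ref{ex:six} the outcomes $a_2,b_2$ are Pareto dominated, but this is inessential. Let each voter order the pairs $\{a_1,a_2\}$ and $\{b_1,b_2\}$ either way, which gives eight equally likely ballots, and let $f$ ignore these two choices. The bound on manipulation is unchanged. Once the two choices of every voter are fixed, any strategy-proof rule is a monotone map into the same poset. So it is still $\frac1{480}$-far from $f$.
\end{remark}

\section{Anonymous Rules}\label{sec:anon}

\begin{proof}[Proof of Theorem \ref{thm:anon}]
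Suppose the theorem fails for some $\eps$. Then there is a sequence of anonymous rules, each $\eps$-far from all anonymous strategy-proof rules, along which $\sqrt n\Pr[v_f>0]\to0$. Each of them has $\Pr[v_f>0]\ge\alpha^n$, so $n\to\infty$. We pass to a subsequence and denote the rules by $f_n$.

Let $d=|D|-1$. An anonymous rule is a function of the vector $N\in\mathbb Z^d$ that counts all ballots but one. A switch of one voter from $p$ to $q$ adds a fixed vector $e_{pq}$ to $N$, and every coordinate vector is of this form. For $\xi\in\mathbb R^d$ put
\[
F_n(\xi)=f_n\big(\lfloor\E N+\sqrt n\,\xi\rfloor\big),
\]
with an arbitrary fixed value when the argument is not a possible count.

Fix a cube in $\mathbb R^d$. For large $n$ it corresponds to a box of possible counts, of side $\Theta(\sqrt n)$. By Stirling's formula each of these counts has probability $\Theta(n^{-d/2})$. Hence only $o(n^{(d-1)/2})$ of them are manipulable. So all but an $o(1)$ fraction of the box lies on lines in direction $e_{pq}$ that contain no manipulable point of the box. Along such a line, within the box, the outcome can only move down in the linear order $p$. In particular it changes fewer than $|A|$ times.

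Applying this to larger cubes, we obtain two estimates for every cube $\mathcal Q$. First, for each coordinate vector $e$, uniformly in $|s|\le1$,
\begin{equation}\label{eq:equi}
\vol\{\xi\in\mathcal Q:F_n(\xi)\ne F_n(\xi+se)\}\le O(|s|)+o(1).
\end{equation}
Second, for each fixed $s>0$ and $s_n=\lfloor s\sqrt n\rfloor/\sqrt n$,
\begin{equation}\label{eq:mono}
\vol\{\xi\in\mathcal Q:F_n(\xi)\not\preceq_{pq}F_n(\xi+s_ne_{pq})\}=o(1).
\end{equation}

By \eqref{eq:equi}, the Kolmogorov--Riesz compactness criterion applies to the indicators of the sets $\{F_n=a\}$. So a subsequence of $F_n$ converges in measure, on every cube, to a measurable $F:\mathbb R^d\to A$. By \eqref{eq:mono} and the continuity of translations in $L_1$, for every $s>0$ and all $p\ne q$,
\begin{equation}\label{eq:limit}
F(\xi)\preceq_{pq}F(\xi+se_{pq})\qquad\text{for almost every }\xi .
\end{equation}

Choose $\theta$ uniformly in $[0,1)^d$, and define an anonymous rule on $n$ voters by
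\[
g_{n,\theta}(N)=F(\Xi),\qquad\Xi=(N+\theta-\E N)/\sqrt n .
\]
Strategy-proofness of $g_{n,\theta}$ consists of finitely many conditions. Each holds for almost every $\theta$, by \eqref{eq:limit} with $s=1/\sqrt n$.

Since $f_n(N)=F_n(\Xi)$, the expected distance between $f_n$ and $g_{n,\theta}$ is $\Pr[F_n(\Xi)\ne F(\Xi)]$. The vector $\Xi$ has bounded second moment, and its density is bounded on each cube, uniformly in $n$. So this probability tends to zero along the subsequence. This contradicts the choice of the rules $f_n$.
\end{proof}

\section{Further Work}\label{sec:further}

The exponent in Theorem \ref{thm:main} comes from a union bound over all profiles of the reduced electorate, and it is very large. We do not know whether a bound $c\,\eps^{C}$ holds in which only the factor $c$ depends on the domain. The theorem also does not cover impossibility results that only produce a vetoer, an oligarchy, or a dictator whose ties may be broken by others, since such rules can depend on many voters.

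In Example \ref{ex:six}, four outcomes are nobody's first choice. If every outcome is the top of some ballot, must a rule with small $T(f)$ be close to a strategy-proof rule?

For independence, the corresponding question is closely related to the conjecture of Alekseev and Filmus \cite{AF} that approximately consistent independent aggregators are close to exact ones over every finite alphabet. We do not settle that conjecture. The construction of Section \ref{sec:two} relies on an order between outcomes, and we know of no analogue for equivalence relations.

\end{document}
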